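# Curve shortening flow of closed acausal curves: Grayson's theorem in pseudo-Euclidean space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study curve shortening flow of closed spacelike curves in $\mathbb R^{2,k}$, for arbitrary $k$. We show that if the initial curve is *acausal* (every chord is spacelike), then it stays smooth and spacelike until it becomes spacelike-convex, and hence shrinks to a round point. No convexity is assumed of the curve or of any projection. This is the analogue of Grayson's theorem, and it characterises the closed spacelike curves that shrink to round points.

## 1. Introduction

Gage and Hamilton [8] showed that curve shortening flow contracts a convex plane curve to a round point. Grayson [9] showed that every embedded plane curve becomes convex before it can form a singularity. Huisken [11] and Andrews–Bryan [1] later derived Grayson's theorem by comparing chords with arcs. For Euclidean space curves embeddedness is not preserved, and convergence to a round point needs further hypotheses, such as Sun's condition of convex projection [13].

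Andrews and Zhou [2] recently found a high codimension setting that resembles codimension one: spacelike submanifolds of $\mathbb R^{n+1,k}$ with a single spacelike normal direction. For curves they proved the analogue of the Gage–Hamilton theorem. A closed curve of turning number one which is *spacelike-convex*, meaning that its curvature vector is everywhere spacelike, shrinks to a round point. Hu and Ma [10] proved this too, within a dichotomy for curves with a one-to-one convex projection. Such a curve either shrinks to a round point or has tangents approaching the null cone, and both cases occur. Vogiatzi and Zhou [14] treated entire graphs under a condition on the convex hull of their slopes.

In this paper we remove all convexity assumptions. Let $F:S^1\times[0,T)\to\mathbb R^{2,k}$ be a maximal smooth spacelike solution of $\partial_tF=H$, and put
$$Z(x,y)=\langle F(x)-F(y),F(x)-F(y)\rangle .$$
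The curve is *acausal* if $Z>0$ for $x\ne y$. When $k=0$ this is embeddedness. Our first result excludes local singularities, including those at which a tangent becomes null. Here $\|\cdot\|$ is an auxiliary Euclidean norm.

**Proposition 1.1.** *If $F(\cdot,0)$ is acausal, then $\|F(x)-F(y)\|^4\le CZ(x,y)$ for all $t<T$, and the curve shrinks to a point as $t\to T$.*

Huisken's monotonicity formula has no sign in this setting, and the length of an arc can increase, so the Euclidean noncollapsing arguments do not apply. Our second result is a Lorentz invariant substitute for the chord-arc estimate.

**Theorem 1.2.** *If $F(\cdot,0)$ is acausal, there is a constant $K$ with the following property. At every time, any two points $x,y$ bound an arc on which $Z(x,\cdot)\le KZ(x,y)$.*

Since the Lorentz group is noncompact, the rescaled curves could still drift through ever larger boosts. We rule this out by finding a convex projection to a totally null plane and proving a pinching estimate for it. This gives the main result.

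**Theorem 1.3.** *If $F(\cdot,0)$ is acausal, then $F(\cdot,t)$ is spacelike-convex with turning number one for some $t<T$. Consequently it shrinks to a point, and after rescaling it converges smoothly to a round circle in a spacelike plane.*

Curves close to such a circle are acausal. So **a closed spacelike curve shrinks to a round point if and only if it is acausal at some time.** The examples of [10] show that being spacelike is not enough.

The second sentence of Theorem 1.3 follows from the first by the theorem of Andrews and Zhou quoted above [2, Theorem 1.3]; see also [10]. We also use the zero number theorem [3], Bony's maximum principle [5, 6] and standard parabolic estimates.

Proposition 3.1 combines the reflection argument of [2] with the idea of Ilmanen's localised avoidance principle (see [7]). The choice of correlation in Proposition 3.2 is related to Neel's couplings [12]. Our use of backward heat flow resembles Bamler's variance estimates [4].

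## 2. Preliminaries

### 2.1. Pseudo-Euclidean space

We write $|v|^2=\langle v,v\rangle$ and identify a vector $u$ with the linear function $\langle u,\cdot\rangle$. After adding timelike coordinates that vanish on the curve, we may assume $k\ge2$.

A *frame* is an orthogonal splitting $v=v'+v''\in\mathbb R^{2,0}\oplus\mathbb R^{0,k}$. It defines the norm $\|v\|^2=|v'|^2-|v''|^2\ge|v|^2$. We fix one frame, with positive plane $\Pi$, and write its norm as $\|\cdot\|_0$ when other frames are present.

We use the following facts repeatedly.

* If $\nu\neq0$ is not timelike, the spacelike vectors of $\nu^\perp$ form two opposite convex cones. Unit spacelike vectors of $\nu^\perp$ satisfy $|\langle v,w\rangle|\ge1$, with positive product exactly when they lie in the same cone.
* Consequently a nonzero non-timelike linear function is nonconstant on every closed spacelike curve.
* The orthogonal complement of a positive semidefinite plane contains no spacelike vector.

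### 2.2. Evolution equations

Let $\mathsf T=F_s$, $E=|H|^2$ and $\Delta=\partial_s^2$, and let $\nabla H=H_s+E\mathsf T$ be the normal derivative of $H$. Then
$$\partial_t\,ds=-E\,ds,\qquad \partial_t\mathsf T=\nabla H,\qquad(\partial_t-\Delta)E=-2|\nabla H|^2+2E^2. \tag{2.1}$$
If $|E|$ and $\|F\|$ are bounded on an intrinsic parabolic ball, then on a smaller ball the curve is uniformly spacelike and all its derivatives are bounded. Indeed, in arclength coordinates $F$ solves a heat equation with bounded drift. This gives a $C^{1,\alpha}$ bound, and Schauder theory then applies to local graphs.

A *spherical function* is a function
$$f=u(F)+c-\theta(|F|^2+2t).$$
It solves the heat equation on the curve and is affine along null lines. With $\nabla f$ its ambient gradient, its *discriminant* is
$$\mathfrak d=|\nabla f|^2+4\theta f=|u|^2+4\theta c-8\theta^2t,$$
which is nonincreasing in $t$. For a spacetime point $P$, which we identify with its image, put
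$$q_P=|F-P|^2+2(t-t_P),\qquad \bar q_P=|F-P|^2+2|t-t_P| .$$
The function $q_P$ is spherical.

By Angenent's theorem [3], a nontrivial solution of a linear parabolic equation on the circle has finitely many zeros at positive times. Their number is nonincreasing and drops at every multiple zero. This applies to spherical functions, and to $u_s$ for linear $u$. Simple zeros are stable, and spherical functions form a finite dimensional space. Hence for $t\ge T/2$ the number of zeros of nontrivial spherical functions is uniformly bounded.

For a pair $(x_1,x_3)$ write $\omega=F_3-F_1$, $\mu=\langle\mathsf T_1,\mathsf T_3\rangle$ and $Z=Z_{13}$. For $|\rho|\le1$ the operator $\Box_\rho=\partial_t-\partial_{s_1}^2-\partial_{s_3}^2-2\rho\,\partial_{s_1}\partial_{s_3}$ is weakly parabolic, and
$$\Box_\rho Z=4(\rho\mu-1). \tag{2.2}$$
Taking $\rho=0$ shows that $D(t)^2=\max Z$ decreases at rate at least $4$. So $T<\infty$.

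### 2.3. Ancestors and particles

A *strip* is the region of spacetime between two continuous paths, its *sides*.

**Lemma 2.1.** *Let $G$ be smooth on an open subset of $M\times[a,b]$, where $M$ is a circle or a torus. Suppose that $\{G\ge c\}$ is compact and that $\partial_tG\le0$ at spatial local maxima. If $G(P)>c$, there is a continuous path from $P$ back to time $a$ along which $G>c$. In a strip, the path continues until time $a$ or until it meets a side.*

*Proof.* Let $U$ be the set of points reached backwards from $P$ inside $\{G>c\}$. Maximise $G-\varepsilon t$ on $\overline U$, for small $\varepsilon$. If the maximum point were not at time $a$ or on a side, $\overline U$ would contain a backward neighbourhood of it. It would then be a spatial local maximum with $\partial_tG\ge\varepsilon$. ∎

We call such paths *ancestors* of $P$ for $G$.

A *particle* is the diffusion on the curve with generator $\Delta$, run backwards for time $\tau$. Spherical functions of a particle are martingales. Suppose the solution is acausal. If $X$ is the particle from $P$, then at times before $t_P$
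$$\bar q_P=\mathbb E\,Z(X,\cdot)\ge0. \tag{2.3}$$
By symmetry $\bar q_P\ge0$ at all times. For two independent particles from one point, $Z-4\tau$ is a martingale, so by optional stopping
$$\mathbb P\,(Z\text{ reaches }\lambda\text{ within time }\lambda)\ge\tfrac34 . \tag{2.4}$$
We use Doob's maximal inequality for nonnegative submartingales without further comment.

## 3. Acausal curves

### 3.1. Two-point estimates

We say that $f$ *separates* $(x_1,x_3)$ if $f$ is positive at both points and negative somewhere on each arc between them.

**Proposition 3.1.** *Let $f$ be spherical with $\mathfrak d\ge0$. At a spatial local maximum of $f_1f_3/Z$ where $f_1,f_3,Z>0$, the time derivative of $f_1f_3/Z$ is nonpositive.*

*Proof.* Let $R$ be reflection in $\omega^\perp$, and put $\nu=\nabla f(F_1)/f_1+2\omega/Z$. We have $\nabla f(F_3)=\nabla f(F_1)-2\theta\omega$ and $f_3=f_1+\langle\nabla f(F_1),\omega\rangle-\theta Z$. These give
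$$R\nu=\frac{f_3}{f_1}\Big(\frac{\nabla f(F_3)}{f_3}-\frac{2\omega}Z\Big),\qquad|\nu|^2=\frac{\mathfrak d}{f_1^2}+\frac{4f_3}{f_1Z}>0 .$$
The critical point conditions say that $\mathsf T_1$ and $R\mathsf T_3$ lie in $\nu^\perp$. So $|\langle\mathsf T_1,R\mathsf T_3\rangle|\ge1$. With (2.2), they also give
$$\Box_\rho\log\frac Z{f_1f_3}=\frac4Z\big(\rho\langle\mathsf T_1,R\mathsf T_3\rangle-1\big),$$
which is nonnegative for one of $\rho=\pm1$. ∎

Taking $f=1$ shows that acausality is preserved. From now on $F$ is acausal.

If $f$ separates a pair, the two negative points have ancestors with $f<0$, and these keep the pair apart. By Lemma 2.1 the pair then has ancestors along which $f_1f_3/Z$ stays above any smaller number. Following them to $t=0$, where the curve is smooth and acausal, we obtain for separated pairs and $\mathfrak d\geq0$
$$f_1f_3\le C\max_{t=0}\|\nabla f\|_0^2\;Z_{13}. \tag{3.1}$$

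**Proposition 3.2.** *We have $\|\omega\|_0^4\le CZ$.*

*Proof.* Null vectors span, so it suffices to bound $w^4/Z$ for $w=\langle a,\omega\rangle$ with $a$ null. This quotient vanishes on the diagonal. At a positive maximum, $\omega/Z-2a/w$ is orthogonal to $\mathsf T_1$ and $\mathsf T_3$. With $\alpha_i=\langle a,\mathsf T_i\rangle$,
$$\Box_\rho\log\frac Z{w^4}=\frac{4(\rho\mu-1)}Z+\frac{12(\alpha_1^2+\alpha_3^2-2\rho\alpha_1\alpha_3)}{w^2}.$$
If $|\mu|\ge1$, take $\rho=\operatorname{sign}\mu$.

Otherwise $\mathsf T_1,\mathsf T_3$ span a spacelike plane, with orthogonal projection $\top$, and we take $\rho=\mu$. The right side becomes $4(1-\mu^2)(3|a^\top|^2/w^2-1/Z)$. For $\xi=\omega+Za/w$ we have
$$3Z=|\xi|^2\le|\xi^\top|^2=9Z^2|a^\top|^2/w^2,$$
so the right side is nonnegative. ∎

### 3.2. Triangles

Fix a frame and let $\mathcal U=\{u:\|u'\|\le1,\ \|u''\|\le\frac12\}$. For a triple $(x_1,x_2,x_3)$ with *tip* $x_2$, put $a=F_1-F_2$ and $b=F_3-F_2$, and define
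$$\mathcal R=\max_{u\in\mathcal U}\frac{u(a)_+u(b)_+}{Z_{13}} .$$
Let $\mathcal R^*$ be the least value of $\mathcal R$ over the three choices of tip.

**Lemma 3.3.** *If $\mathcal R>0$, there is a maximiser $u$ with $\|u'\|=1$, so that $|u|^2\ge\frac34$. Put $h_1=u(a)$, $h_3=u(b)$ and $h=h_1h_3/(h_1+h_3)$. Then*
$$\frac{Z_{12}}{h_1}+\frac{Z_{23}}{h_3}\le\Big(4+\frac1{\mathcal R}\Big)h .$$
*There is also a Euclidean unit vector $e$ such that $|w(a)|\le2\|w\|h_1$ and $|w(b)|\le2\|w\|h_3$ whenever $w(e)=0$.*

*Proof.* The function $u$ maximises $u(\xi)$ on $\mathcal U$, where $\xi=a/h_1+b/h_3$. Hence $\|\xi'\|+\frac12\|\xi''\|=2$. If $\xi'\ne0$, then $\|u'\|=1$. If $\xi'=0$, then $a'$ and $b'$ are parallel, and we can add to $u'$ a function annihilating both.

The left side of the inequality equals $Z_{13}/(h_1+h_3)+h|\xi|^2$, which proves it. Finally choose $e$ with $a/h_1-b/h_3\in\mathbb Re$. Then $w(e)=0$ implies $w(a)/h_1=w(b)/h_3=w(\xi)/2$. ∎

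**Lemma 3.4.** *Let $X,X',P$ be points at one time with $\mathcal R^*\le A$. Put $v=X'-X$, $\lambda=|v|^2$ and $S=Z(X,P)+Z(X',P)+\lambda$. Let $y$ be a unit vector in the positive plane with $y(v)=0$. Then*
$$|y(P-X)|\le C\sqrt{A(1+A)}\,\frac S{\sqrt\lambda},\qquad\|(P-X)'\|\le C(1+A)\|v'\|\frac S\lambda .$$

*Proof.* If $\phi$ is the angle between $a'$ and $b'$, the bound $\mathcal R\le A$ implies
$$\|a'\|\|b'\|(1+\cos\phi)\le2AZ_{13}.$$
Suppose the tip is $X'$, so that $a=-v$ and $b=P-X'$. Acausality gives $\|b''\|\le\|b'\|$, and so
$$\tfrac12Z(X,P)\ge\langle b,v\rangle\ge\|b'\|\Big(\|v'\|-\sqrt{\|v'\|^2-\lambda}\Big)-2AS\ge\frac{\lambda\|b'\|}{2\|v'\|}-2AS .$$
This is the second estimate. The first follows from $y(b)^2\le2\|b'\|^2(1+\cos\phi)\le4AS\|b'\|/\|v'\|$. The case of tip $X$ is symmetric.

If the tip is $P$, then $(\|a'\|+\|b'\|)^2\le\|v'\|^2+4A\lambda$. Moreover $|y(a)|=\|a'\|\|b'\|\sin\phi/\|v'\|\le\sqrt{A\lambda}$. ∎

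## 4. Long time existence

### 4.1. A curvature estimate

**Proposition 4.1.** *There is $\eta_0=\eta_0(k)>0$ with the following property. Let $\Omega$ be $S^1\times[a,b]$ or a strip over $[a,b]$, for an acausal closed solution. Suppose that $b-a\le M$, that $\|F\|\le M$ on $\Omega$ in some frame, and that:*

1. *$\mathcal R^*\le\eta_0$ for any three points of a time slice of $\Omega$ whose mutual values of $Z$ are at most $\varepsilon$;*
2. *in the case of a strip, there is $\Omega'\subset\Omega$ with $|P-R|^2\ge\varepsilon$ for all $P\in\Omega'$ and all $R$ on the sides, and $|E|\le1/\varepsilon$ at each point of $\Omega$ whose intrinsic backward parabolic $\varepsilon$-ball (within $[a,b]$) is not contained in $\Omega'$.*

*Then $(t-a)|E|\le C(k,M,\varepsilon)$ on $\Omega$.*

*Proof.* Otherwise there are examples with $\eta\to0$ in place of $\eta_0$, in which $\max(t-a)|E|$ is as large as we please relative to $M$, $1/\varepsilon$ and $1/\eta$. Rescale at a maximum point so that it lies at time $0$ and has $|E|=1$. Then $|E|\le2$ for $-5\le t\le0$ on intrinsic balls of diverging radius contained in $\Omega'$. We pass to the universal cover if necessary.

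Start two particles at the centre at time $-3$. By (2.4) there are points $X,X'$ at a time in $[-4,-3]$, at bounded intrinsic distance from the centre, with $Z(X,X')=1$. With $v$ and $y$ as in Lemma 3.4, we claim that on $\Omega$, from that time on,
$$|y(F-X)|\le C\sqrt\eta\,(q_X+q_{X'}+1). \tag{4.1}$$
At the time of $X$ this follows from Lemma 3.4 and hypothesis 1, except at points where, before rescaling, $q_X$ or $q_{X'}$ exceeds $\varepsilon$. At those points, and on the sides, it holds because $F$ is bounded and the scale is small. The maximum principle proves the claim.

Let $P$ be a point at a time in $[-2,0]$ and at bounded intrinsic distance from the centre. Harnack's inequality for the nonnegative solution $q_P+C$ bounds $|P-X|^2$ and $|P-X'|^2$. So $\langle P-X,v\rangle$ is bounded, and $y(P-X)\to0$ by (4.1). Since $|P-X|^2\ge-C$, the point $P-X$ is bounded in the frame whose positive plane is spanned by $v$ and $y$.

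The flows therefore converge smoothly to a complete solution on $(-2,0]$ lying in $y^\perp\cong\mathbb R^{1,k}$. There $-2\le E\le0$, and (2.1) gives $\partial_tE\ge\Delta E+2E^2$. Hence $E\ge-\frac14$ at time $0$, a contradiction. ∎

### 4.2. The curve shrinks to a point

The next result, together with Proposition 3.2, proves Proposition 1.1.

**Proposition 4.2.** *$D(t)\to0$ as $t\to T$.*

*Proof.* Suppose $D\ge D_0>0$, and work in the fixed frame. By Proposition 3.2, for every $Q$ there is a *far point* at the same time with $q_Q\ge c_0$. Call an arc *short* if its Euclidean diameter is less than a small constant $\varepsilon_0$.

**Step 1: $\mathcal R$ is bounded.** Suppose neither arc between $x_1$ and $x_3$ is short. By Proposition 3.2, each contains a point with $Z(x_1,\cdot)\ge2c$, where $c=c(\varepsilon_0)>0$. Applying (3.1) to $c-q_{x_1}$ bounds $Z_{13}$ from below. So pairs with small $Z$ bound a short arc.

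Next take a triple on a short arc, with tip $Q$ and $\mathcal R\ge1$, and let $u$ be as in Lemma 3.3. For a large fixed $\theta$ and a tiny $\sigma>0$, the function $f=u-u(Q)-\theta q_Q-\sigma$ is negative at $Q$ and at a far point. Lemma 3.3 gives $f_i\ge h_i/2$ if $\varepsilon_0$ is small. So $\mathcal R\le C$ by (3.1).

It follows that $\mathcal R^*\le C$ for all triples.

**Step 2: a triangle inequality.** We claim that if $t_Q\ge T/2$, then at time $t_Q-\tau$
$$Z_{13}\le C\lambda,\qquad\lambda=\bar q_Q(x_1)+\bar q_Q(x_3)+\tau. \tag{4.2}$$
We may assume $\lambda$ is small. Run a particle from $Q$ for time $\tau$, and then split it into two independent particles. The functions $q_{x_i}+C\lambda$ are nonnegative martingales. With (2.4), this yields points $X,X'$ at a time no later than that of $x_1,x_3$, with $Z(X,X')=\lambda$ and $|F_i-X|^2+|F_i-X'|^2\le C\lambda$.

As in (4.1), Lemma 3.4 and the maximum principle give $|y(F_i-X)|\le C\sqrt\lambda$. Also $|\langle F_i-X,v\rangle|\le C\lambda$. Therefore $Z_{13}\le y(\omega)^2+\langle\omega,v\rangle^2/\lambda\le C\lambda$.

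**Step 3: small triangles are flat.** Let $\mathcal R_\infty$ be the upper limit of $\mathcal R$ over triples on short arcs as $Z_{13}\to0$. We claim that $\mathcal R_\infty=0$.

Suppose not, and fix a small $\delta>0$. The constants below do not depend on $\delta$. Take a triple with $Z_{13}$ very small and $\mathcal R\ge(1-\delta)\mathcal R_\infty$. Its time is close to $T$. Let $Q$ be its tip, let $u$ and $h$ be as in Lemma 3.3, and take $Q$ as origin. Put
$$f=u-\frac\delta h\,q_Q-5\delta h .$$
Then $\mathfrak d>0$ and $f_i\ge(1-C\delta)h_i$. At time $t_Q-\tau$, for $0\le\tau\le h^2$, we have $f\le u-\delta\bar q_Q/h-\delta h$.

An ancestor of $Q$ for $-u$ and an ancestor of a far point for $q_Q$ both have $f<0$. The pair has ancestors between them, still denoted $x_1,x_3$, with $f_1f_3\ge(1-C\delta)\mathcal R_\infty Z_{13}$. Since $f_i>0$, the values $\bar q_i=\bar q_Q(x_i)$ are very small, and so is $Z_{13}$ by (4.2). The short arc is the one containing the ancestor of $Q$.

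Let $-m\le0$ be the minimum of $u$ on this arc. Then $(u_1+m)(u_3+m)\le(1+\delta)\mathcal R_\infty Z_{13}$. Comparing the two inequalities gives
$$m+\delta h+\delta\bar q_i/h\le C\delta u_i,\qquad i=1,3 .$$
Thus $u_i\ge ch$ and $\bar q_i\le Chu_i$. By (4.2), $u_1u_3\le CZ_{13}\le Ch(u_1+u_3)$. Hence
$$\min(u_1,u_3)\le Ch,\qquad m\le C\delta h .$$

Until a particle from $Q$ leaves the short arcs, $u+C\delta h$ is a nonnegative martingale. So with probability at least $1-C\sqrt\delta$ the particle keeps $|u|\le\sqrt\delta\,h$ and does not leave. By (2.4), one of the short arcs contains points $X,X'$ with
$$Z(X,X')=h^2,\qquad |u|\le\sqrt\delta\,h\ \text{ and }\ \bar q_Q\le Ch^2\ \text{ at both}.$$
With $v=X'-X$, inequality (4.2) and Lemma 3.4 give $\|(F_i-X)'\|\le C\|v'\|u_i/h$.

Since $\|v'\|\ge h$, we have $|u'(v)|\le\frac34\|v'\|$. So there is a unit $y\in\Pi$, orthogonal to $u'$, with $y(v)\ge\frac12\|v'\|$. For small $\varepsilon$ put $\beta=\varepsilon h/\|v'\|\le\varepsilon$ and
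$$u^\pm=(u\pm\beta y)/\sqrt{1+\beta^2}\in\mathcal U .$$
Use $u^+$ with tip $X$, and $u^-$ with tip $X'$. Apart from the normalising factor, the two heights of $x_i$ have product
$$\big(u_i-u(X)+\beta y(F_i-X)\big)\big(u_i-u(X')-\beta y(F_i-X)+\beta y(v)\big)\ge u_i^2\Big(1+\frac{\varepsilon h}{2u_i}-C\varepsilon^2-C\sqrt\delta\Big).$$
Choose first $\varepsilon$ and then $\delta$ small. Since $\min u_i\le Ch$, one of the two triples has $\mathcal R\ge(1+c\varepsilon)\mathcal R_\infty$. This contradicts the definition of $\mathcal R_\infty$.

**Step 4.** Proposition 4.1 now bounds $|E|$ on $[0,T)$. By §2.2 the solution extends past $T$, a contradiction. ∎

## 5. Convergence of subsequences after rescaling

We show that rescaled solutions converge smoothly on suitable time intervals, without assuming any noncollapsing. Subsequences are taken freely.

### 5.1. Choice of frame

**Lemma 5.1.** *Consider an acausal solution on $[-2\tau_0,0]$. Let $\chi$ be a positive combination of functions $q_P$ with $t_P=0$, of bounded total weight $\theta$. For $-\tau_0\le t\le-\tau_0/2$, let $A(t)$ be the whole curve or the slice of a strip, and put $m(t)=\max_{A(t)}\chi$. Suppose that $|m|\le C$, that $\chi\le\min m-1/C$ on the sides, and that $1/C\le|\nabla\chi|^2\le C$ at the maximum points.*

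*Then there are points $Q_0,Q_1,Q_2$ at times at least $-\tau_0$, at which $\chi$ is bounded, and a frame with origin $Q_0$ in which*
$$\Psi=C'(C'+\chi+q_{Q_0}+q_{Q_1}+q_{Q_2})$$
*has bounded coefficients and satisfies $\Psi\ge1+\|F\|$.*

*Proof.* The function $m$ is nonincreasing. So for each small $\delta$ there is an interval of length $\delta$ on which it drops by $O(\delta)$. Let $Q_0$ be a maximum point at the end of this interval.

With probability at least $0.99$, a particle from $Q_0$ keeps $\chi=\chi(Q_0)+O(\delta)$ and $\bar q_{Q_0}=O(\delta)$ for time $\delta$, and so stays in the strip. By (2.4) there are two such points $Q_1,Q_2$ whose difference $v$ has $|v|^2=\delta$.

Put $\nu=\nabla\chi(Q_0)$. Then
$$\langle\nu,F-Q_0\rangle=\chi-\chi(Q_0)-\theta q_{Q_0},\qquad2\langle v,F-Q_0\rangle=\pm(q_{Q_1}-q_{Q_2})+O(1).$$
In particular $\langle\nu,v\rangle=O(\delta)$. For a small fixed $\delta$, the Gram matrix of $\nu$ and $v$ is uniformly positive. Take their span as the positive plane.

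The functions $\chi$ and $q_{Q_i}$ are bounded below by (2.3). So the two identities give $\|F'\|\le\Psi/C$ for large $C'$. The bound $|F|^2\ge-C$ then controls $\|F''\|$. The vectors $\nu,Q_1,Q_2$ are bounded in this frame, and hence so are the coefficients of $\Psi$. ∎

### 5.2. The limit curve at a good time

A *normalised sequence* consists of solutions $F_j$ on $[0,1]$, obtained from parts of $F|_{[T/2,T)}$ by rescalings and isometries, together with spherical functions $\Psi_j\ge1+\|F_j\|$ that have bounded coefficients.

The closed curves $G_j=(1,F_j)/\Psi_j$ in $\mathbb R^{k+3}$ are bounded. All their coordinates solve $w_t=w_{ss}+2(\log\Psi_j)_sw_s$. Their hyperplane sections are zero sets of spherical functions, so by Crofton's formula their Euclidean lengths $L_j$ are bounded. Moreover
$$-L_j'=\int\|\partial_tG_j^\perp\|^2\,\|\partial_sG_j\|^{-1}\,ds .$$
For large $C$, the function $L_j+Ct$ has its minimum at a time at most $\frac12$. Translate that time to $0$. Then
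$$L_j(0)-L_j(t)\le Ct\qquad(0\le t\le\tfrac12). \tag{5.1}$$
Parametrised at constant speed, the curves $G_j(\cdot,0)$ converge uniformly to a closed curve $\Gamma$. Its *finite part* is the set where the first coordinate is positive. There $F_j(\cdot,0)$ converges to a curve $\gamma$ with $Z\ge0$.

Let $\ell$ be Euclidean arclength on $F_j(\cdot,0)$, let $\mathbf t$ be the Euclidean unit tangent, and put $g=|\mathbf t|^2$. On bounded regions $F_j$ and $G_j$ are smooth functions of each other, with uniform bounds. The Euclidean normal velocity of $F_j$ is $\mathbf t_\ell/g$, so (5.1) gives $\int\|\mathbf t_\ell\|^2g^{-1}d\ell\le\mathcal E$ on each bounded region. Therefore
$$\|\mathbf t(\ell_1)-\mathbf t(\ell_2)\|^2\le\mathcal E\int_{\ell_1}^{\ell_2}g\,d\ell . \tag{5.2}$$
Thus the convergence to $\gamma$ is $C^1$, and $\gamma$ satisfies (5.2). Call a point of $\gamma$ *null* if $g=0$ there. By (5.2), an arc of null points is a straight null segment.

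**Lemma 5.2.** *Let $\ell_0$ be small, depending on the bounded region. Consider an arc of $\gamma$ which consists of a null segment, possibly empty, and parts of total length at most $\ell_0$. If its length is $\ell$, its ends satisfy*
$$Z\ge\tfrac12\,\ell\int g .$$
*If a spherical function $f$ with bounded coefficients is positive at both ends and nonpositive somewhere between, then $f_1f_3\le C\ell_0Z$. The same estimates hold on arcs of $F_j(\cdot,0)$ of length at most $2\ell_0$.*

*Proof.* We have
$$Z=\ell\int g-\tfrac12\iint|\mathbf t(\ell_1)-\mathbf t(\ell_2)|^2 .$$
The integrand vanishes when both points lie on the null segment, so (5.2) gives the first estimate.

By (5.2), the derivative $f_\ell$ has oscillation at most $C(\int g)^{1/2}$, and it vanishes at a minimum point of $f$. If that point is interior to the null segment, then $f_\ell=0$ on the segment. Otherwise the segment lies on one side of it. In either case one of $f_1,f_3$ is at most $C\ell_0(\int g)^{1/2}$, and the other is at most $C\ell(\int g)^{1/2}$. ∎

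**Lemma 5.3.** *For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ such that, for large $j$,*
$$\|G_j(\sigma,t)-\Gamma(\sigma)\|\le\varepsilon\qquad(0\le t\le\delta)$$
*after a continuous time-dependent reparametrisation which is the identity at $t=0$.*

*Proof.* If $\Gamma$ is constant this is the maximum principle, so suppose it is not. Call $\sigma$ a *peak* if, for some linear $u$, it is a local maximum point of $u\circ\Gamma$ and the component $I$ of $\{u\circ\Gamma>u(\Gamma(\sigma))-d\}$ containing $\sigma$ has image of diameter tending to $0$ with $d$.

A generic linear function has a unique maximum point on a given compact set. So an arc that is not close to a monotone parametrisation of its chord contains peaks whose insertion lengthens the inscribed polygon by a definite amount. As $\Gamma$ has finite length, we can choose finitely many peaks, consecutive ones having distinct images, such that each arc between them is within $\varepsilon/20$ of a monotone parametrisation of its chord. Then fix $d$ very small.

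The total variation of $u\circ G_j$ is twice the integral over $c$ of the number of components of $\{u>c\}$. Ancestors inject the components at time $t$ into those at time $0$. So the total variation is nonincreasing. It is also uniformly Lipschitz in $u$. By Crofton's formula and (5.1), its decrease over $[0,\delta]$ is therefore at most some $\eta$, uniformly in unit $u$, where $\eta\to0$ as $\delta\to0$.

Consequently each chosen peak survives, and so do the dips on either side of it. More precisely, normalise $u(\Gamma(\sigma))=0$. For large $j$ there is a path over $[0,\delta]$, starting in $I$, on which $u\ge-2\eta$. It lies between two paths on which $u\le-d/2$, and at time $0$ the part of the arc between those two paths that lies outside $I$ also has $u\le-d/2$.

Apply the maximum principle between the outer paths to $u+dw/C$, for all unit $w$. It shows that the middle path stays within $\operatorname{diam}\Gamma(I)+C\eta/d+o(1)$ of $\Gamma(\sigma)$.

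For small $\eta$, consecutive middle paths are therefore disjoint. By the maximum principle, the arc between them stays close to the corresponding chord. If it backtracked along the chord, the two points involved would have high and low ancestors for the chord coordinate. These cannot cross each other, so they cannot leave the strip, and they would give comparable backtracking at time $0$. Parametrising by the running maximum of the chord coordinate, slightly adjusted, proves the lemma. ∎

### 5.3. Smooth limits

**Proposition 5.4.** *Let $I$ be a compact arc of the finite part whose ends are not null, or the whole circle if all of $\Gamma$ is finite. Let $\varepsilon$ be sufficiently small, and let $\delta$ be as in Lemma 5.3. Then the parts of $F_j$ over $I\times[\delta/2,\delta]$ converge smoothly to a spacelike solution.*

*Proof.* **Step 1: non-null points.** Near a non-null point, choose an interval on which $\mathbf t$ is within a small $\eta$ of a fixed $\mathbf t_0$. Let $u$ be a unit linear function with $u(\mathbf t_0)\ge3\eta$. At time $0$ it is strictly increasing on this interval.

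Suppose $u$ decreased between two points of the middle third at a later time. For small $\varepsilon$, the high ancestor of the first point cannot reach the left end, and the low ancestor of the second cannot reach the right end. They cannot cross, so this contradicts monotonicity at time $0$.

Hence for $0\le t\le\delta$ the tangent stays within $C\eta$ of $\mathbf t_0$ on the middle third. There the flow is a uniformly spacelike graph, and it is uniformly smooth for $t\ge\delta/4$. We call this region a *collar*.

**Step 2: triangles are flat.** A closed curve satisfying (5.2) has non-null points. So in either case we can divide $I$ at non-null points into finitely many pieces as in Lemma 5.2, with $C\ell_0\le\eta_0/10$. Take collars about the division points, so small that Step 1 holds with $\eta^2\ll\eta_0\,|\mathbf t_0|^2$ and with length at most $\eta$.

We claim that for large $j$, all ordered triples over a piece at times in $[\delta/4,\delta]$ have $\mathcal R\le\eta_0$. Suppose not. Let $Q$ be the tips of a sequence of counterexamples, and take $u$ and $e$ from Lemma 3.3. For small $\theta$ and small $w$ with $w(e)=0$, consider
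$$f=(u+w)(F-Q)-\theta q_Q-\sigma_j,$$
where $\sigma_j>0$ tends to $0$ sufficiently fast. Then $\mathfrak d>0$, and Lemma 3.3 gives $f_1f_3/Z>\eta_0/2$. Follow ancestors of the pair, separated by an ancestor of $Q$ with $f<0$.

The pair cannot reach a side of the piece. If one point is on a side and the other is outside its collar, then $Z$ is bounded below, and Lemmas 5.2 and 5.3 give $f_1f_3/Z<\eta_0/2$ for small $\varepsilon$. If both lie in the collar, $f_\ell$ vanishes somewhere and has oscillation $O(\eta)$, which gives the same bound.

So the pair reaches time $0$. By Lemma 5.2, its arc has length greater than $2\ell_0$, and $Z\to0$ as $j\to\infty$. The limiting arc is therefore null, and it overlaps the null segment $J$ of the piece in a nontrivial segment. On this arc $f$ is affine. Both $f$ and $f_\ell$ vanish somewhere on it, by $C^1$ convergence. Hence $f\equiv0$ on $J$.

This holds for all small $w$ and $\theta$. So, for the limits of $Q$ and $e$, we have $J\subset Q+\mathbb Re$ and $q_Q=0$ on $J$. The first condition makes $e$ null, so that $|F-Q|^2=0$ on $J$. The second says $|F-Q|^2=2t_Q\ge\delta/2$. This contradiction proves the claim.

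**Step 3.** Apply Proposition 4.1 to each piece on $[\delta/4,\delta]$. Hypothesis 2 holds, with $\Omega'$ the piece with smaller collars removed, by Step 1 and Lemmas 5.2 and 5.3. Thus $|E|$ is bounded for $t\geq\delta/3$, and the interior estimates of §2.2 give smooth convergence. ∎

## 6. Noncollapsing

### 6.1. Formulation

For an arc $A$ with ends $x_1,x_3$, define
$$\operatorname{dep}A=\max_{a\in S^1,\ x\in A}\big(Z(a,x)-10Z(a,x_1)-10Z(a,x_3)\big).$$
By (2.3), for every $P$ at the same or a later time,
$$\bar q_P\le\operatorname{dep}A+10\,\bar q_P(x_1)+10\,\bar q_P(x_3)\quad\text{on }A. \tag{6.1}$$
Taking $a=x_1$ shows that the following theorem implies Theorem 1.2.

**Theorem 6.1.** *There is $K$ such that the two arcs $A,B$ between any two points satisfy $\min(\operatorname{dep}A,\operatorname{dep}B)\le KZ_{13}$.*

*Proof.* The quotient $\min(\operatorname{dep}A,\operatorname{dep}B)/Z_{13}$ is bounded on compact time intervals, since the functions $Z(a,\cdot)$ have bounded second derivatives there. Suppose it is unbounded. Choose pairs with quotient $K_j\to\infty$ such that all earlier quotients are at most $2K_j$.

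Rescale so that the pair is at time $0$, the smaller depth is $1$, and $Z_{13}=1/K_j$. Depths were bounded before rescaling, so the solutions exist on a fixed interval $[-2\tau_0,0]$, which we may take to come from $[T/2,T)$.

**Step 1: a separating function.** There are a point $a$ and a weight $\alpha\le1$ such that $\alpha q_a$ equals $1$ somewhere on $A$ and is at most $\frac1{10}$ at the pair. Choose $\beta q_b$ for $B$ in the same way. We define $\phi$ by cases.

* If $\alpha\beta Z(a,b)\le1$, put $\phi=\alpha q_a+\beta q_b$.
* Otherwise $\alpha Z(a,b)>1$ and $\beta Z(a,b)>1$. If $b\in B$, put $\phi=\alpha q_a$. If $a\in A$, put $\phi=\beta q_b$.
* In the remaining case $b\in A$ and $a\in B$. Put $\phi=(q_a+q_b)/Z(a,b)$.

In every case $\phi\ge1$ somewhere on each arc, and $\phi\le\frac15$ at the pair.

Put $\chi=\phi+5(q_{x_1}+q_{x_3})=\sum\alpha_iq_{P_i}$, with total weight $10\le\theta\le12$. At time $0$ the discriminant of $f=\frac12-\chi$ is
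$$2\theta-4\sum_{i<l}\alpha_i\alpha_lZ(P_i,P_l)\ge7$$
for large $j$. The function $f$ separates the pair, and it is bounded above by (2.3). So the pair has ancestors with $\chi<\frac12$ and $Z\le C/K_j$. By the choice of $K_j$, at each time one of their arcs has bounded depth.

**Step 2: a frame.** Follow the arc which has bounded depth at time $-\tau_0$. By (6.1) and the maximum principle, the maximum of $\chi$ on it lies in $[1,C]$ throughout $[-\tau_0,0]$. At the maximum points $|\nabla\chi|^2=\mathfrak d-4\theta f$ lies in $[7,C]$. Lemma 5.1 gives a frame and a function $\Psi$. Since $\chi$ is bounded at the $Q_i$, the function $\Psi$ is bounded at the original pair.

Now take ancestors for $f-\varepsilon_1\Psi$ instead, with $\varepsilon_1$ small and fixed. At every time in $[-2\tau_0,-\tau_0]$ we obtain a pair with bounded $\Psi$ and $Z\to0$. It bounds an arc $A$ such that:

* (a) $\operatorname{dep}A\le C$, and hence $\Psi\le C$ on $A$ by (6.1);
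* (b) the spherical function $\chi+\varepsilon_1\Psi$ is less than $\frac12$ at the ends of $A$ and at least $1$ somewhere on $A$.

**Step 3: a smooth limit.** After rescaling, this time interval gives a normalised sequence. We use the notation of §5. Take the pairs of Step 2 at time $3\delta/4$, let $j\to\infty$, and then let $\varepsilon\to0$ in Lemma 5.3. We obtain an arc $A$ of the finite part of $\Gamma$, with ends $x_1,x_3$ satisfying $Z_{13}=0$.

Property (a) persists for centres $a$ in the finite part. By (b), $A$ is neither a point nor a null segment.

We claim that $A$ lies in the interior of an arc $I$ as in Proposition 5.4. If not, then beyond one end, say $x_3$, the curve $\gamma$ is a null ray with direction $n=\mathbf t(x_3)$. Since $Z(x_1,\cdot)\ge0$ vanishes at $x_3$, we have $\langle\omega,n\rangle=0$. So every point $a$ of the ray has $Z(a,x_1)=Z(a,x_3)=0$.

By (a), $Z(a,\cdot)$ is then bounded on $A$, uniformly in $a$. This forces $A\subset F_3+n^\perp$. On $A$ we then have $g=|\mathbf t-n|^2\le\|\mathbf t-n\|^2$. By (5.2) and Gronwall's inequality, $\mathbf t\equiv n$ on $A$, a contradiction.

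For a small fixed $\varepsilon$, Proposition 5.4 now gives a smooth spacelike limit with $Z\ge0$. At an interior time it has distinct interior points $x_1<x_3$ with $Z_{13}=0$.

**Step 4: the strong maximum principle.** In the new frames, the fixed plane $\Pi$ converges to a positive semidefinite plane $\Pi_\infty$. For $u\in\Pi$ we have $\|u\|_0^2=|u|^2\le\|u\|^2$ in every frame. So (3.1) passes to the limit and gives, at any zero of $Z$:

($*$) no $u\in\Pi_\infty$ exceeds $\max(u_1,u_3)$ both at a point between $x_1,x_3$ and at a point outside them.

Let $\pi$ be the planar projection defined by the functions in $\Pi_\infty$. It is an immersion on the limit curve.

Suppose $\pi\omega=0$. Fix an outside point with image different from $\pi F_1$. By ($*$), the segment from that image to the image of any inside point contains $\pi F_1$. So the inside arc projects to a loop in a ray, which is impossible for an immersion.

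Hence $\pi\omega\ne0$, and $\omega$ is a nonzero null vector orthogonal to $\mathsf T_1$ and $\mathsf T_3$. Choose $u\neq0$ in $\Pi_\infty\cap\omega^\perp$. It is not parallel to $\omega$, because a null vector of $\Pi_\infty$ is orthogonal to $\Pi_\infty$. So $u(\mathsf T_1)u(\mathsf T_3)$ is nonzero and has the sign of $\mu$. A positive sign contradicts ($*$), applied to $\pm u$ just after $x_1$ and just after $x_3$. Thus $\mu\le-1$.

Near this zero, $\omega$ is within $O(Z)$ of a null vector, and $\mathsf T_1,\mathsf T_3$ are within $O(Z+\|dZ\|)$ of its orthogonal complement. Hence $1+\mu\le C(Z+\|dZ\|)$. For $V=\partial_{s_1}-\partial_{s_3}$, equation (2.2) gives
$$V^2Z=\partial_tZ+4(1+\mu)\le C(Z+\|dZ\|),$$
where $dZ$ is the spacetime differential.

Bony's principle [5, 6] says that the zero set of a smooth nonnegative function satisfying such an inequality is invariant under the flow of $V$. So $Z$ remains zero as the two points move towards each other, until they meet. This is impossible on a smooth spacelike curve. ∎

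### 6.2. Geometric implications

**Corollary 6.2.** *There are $\varepsilon,C>0$ such that, if $t'$ is close to $T$ and $\lambda=D(t')^2$, then $D(t'-\varepsilon\lambda)^2\le C\lambda$.*

*Proof.* We first show:

($**$) if an average of functions $Z(X,\cdot)$ is at most $m$ on the whole curve, then $D^2\le Cm$.

Let $Z(a,b)=D^2$. On each arc from $a$ to $b$, choose a point at which $Z(a,\cdot)=Z(b,\cdot)$. Some $X$ has $Z(X,\cdot)\le4m$ at these four points. Let $R$ be the chosen point on the arc not containing $X$, and apply Theorem 6.1 to the pair $(X,R)$. The centre $R$ gives $Z(R,a)=Z(R,b)\le Cm$. The centres $a$ and $b$ then give $D^2\le Cm$.

Now put $\tau=\varepsilon\lambda$. Fix a point $P$ at time $t'$ and a point $b$ at time $t'-\tau$. On the universal cover, choose a point at time $t'$ whose particle ends on each side of a lift of $b$ with probability $\frac12$. Two independent particles from this point end on opposite sides with probability $\frac12$. We can therefore choose a pair of such paths with $Z\le40\tau$ throughout and with $\bar q_P\le C\lambda$ at both final points.

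By Theorem 6.1, at each time either the arc between the paths or its complement has depth $O(\tau)$. For small $\varepsilon$ they cannot both do so, by ($**$) and $D^2\ge\lambda$. The arc between the paths is initially a point. By continuity it always has depth $O(\tau)$ and never covers the circle.

At the final time this arc contains $b$, so (6.1) gives $\bar q_P(b)\le C\lambda$. Since $b$ was arbitrary, (2.3) and ($**$) complete the proof. ∎

Let $t_j'\to T$, and rescale the intervals of Corollary 6.2 by $r_j=D(t_j')$, which tends to $0$ by Proposition 4.2. Lemma 5.1 applies with $\chi=q_P$, where $t_P=t_j'$, and with $A(t)$ the whole curve. Indeed $m\ge0$, and $|\nabla\chi|^2=4(m+2|t|)$ at the maximum points. The resulting $\Psi$ is bounded on the whole curve.

By Proposition 5.4, in suitable frames with norms $\|\cdot\|_j$, the rescaled solutions converge smoothly on some time interval to a closed spacelike solution. We fix one such sequence, and call its limit $F_\infty$.

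## 7. Convexity

### 7.1. A convex projection

Call a positive semidefinite plane of linear functions *convex* if, for each nonzero $u$ in it, $u_s$ has exactly two zeros and both are simple. By the zero number theorem, this property is preserved by the flow.

The same theorem gives a criterion. Suppose that on a time interval no $u$ in the plane has two strict local maxima. Then $u_s$ has exactly two zeros at generic times, so it can have no multiple zero. Hence the plane is convex at interior times.

**Proposition 7.1.** *Some totally null plane is convex for all times close to $T$.*

*Proof.* Let $\mathcal Z(t)$ be the supremum of $f_1f_3/Z$ over pairs separated by functions $f=u-c$, where $u$ is not timelike and $\|u\|_0\le1$. By §3.1 it is finite and nonincreasing. We claim that it tends to $0$.

Suppose not. Take almost maximising data at the end of the $j$-th interval of convergence, and follow ancestors of the pair. The minima of $u$ on their two arcs are less than $c$ and nondecreasing in time.

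At the start of the interval, lower $c$ to just above the larger of these minima. If the decrease is $d$, this multiplies the quotient by at least $1+d/\operatorname{osc}u$. Since $\mathcal Z$ has a positive limit, $d/\operatorname{osc}u\to0$.

Normalise $u$ by $\|u\|_j$ and pass to the limit. We obtain a nonzero non-timelike linear function on $F_\infty$ with a local minimum of the same value at every time. It is nonconstant, so this contradicts the zero number theorem. The claim follows.

The two frames differ by a boost whose two leading eigenvalues are at least $1$ and have orthogonal null eigenvectors. So there are totally null planes $\Pi_j$ on which $\|u\|_j\ge\|u\|_0$. Since $\mathcal Z\to0$, no function in the limiting plane has two strict local maxima on $F_\infty$. That plane is therefore convex. By smooth convergence, so is $\Pi_j$ for large $j$. ∎

### 7.2. Curvature pinching

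Let $a,b$ span a convex totally null plane, and define $Jv=a(v)b-b(v)a$. Then $J$ is skew and $J^2=0$. The function
$$\kappa=\langle J\mathsf T,H\rangle=a_sb_{ss}-b_sa_{ss}$$
does not vanish, and we may assume that it is positive.

**Proposition 7.2.** *The quantity $\beta(t)=\max(-E/2\kappa)_+$ is nonincreasing, and it is strictly decreasing while positive.*

*Proof.* From (2.1) we compute
$$\kappa_s=\langle J\mathsf T,\nabla H\rangle,\qquad(\partial_t-\Delta)\kappa=E\kappa-2\langle JH,\nabla H\rangle .$$
For constant $\beta>0$, put $V=H+\beta J\mathsf T$ and $B=JH+\kappa\mathsf T$. Both are normal vectors, and
$$|V|^2=E+2\beta\kappa,\qquad|B|^2=-\kappa^2,\qquad\langle B,V\rangle=0 .$$
At a zero minimum of $|V|^2$, we obtain
$$(\partial_t-\Delta)|V|^2=-2|\nabla H+\beta B|^2+2\beta^2\kappa^2 .$$
There $V$ is null, and it is nonzero because $\langle V,J\mathsf T\rangle=\kappa$. The critical point condition is $\langle\nabla H,V\rangle=0$. The normal space has signature $(1,k)$, so $|\nabla H+\beta B|^2\le0$. The right side is therefore positive. ∎

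### 7.3. Grayson's theorem

*Proof of Theorem 1.3.* Fix a convex totally null plane as in Proposition 7.1, and let $J$ and $\beta(t)$ be as above.

On $F_\infty$, a non-timelike linear function has oscillation comparable to its norm. So Proposition 3.2 gives
$$r_j\|a\|_j\le C\operatorname{osc}a\le C\sqrt{r_j},$$
and likewise for $b$. Hence $r_j\|J\|_j$ is bounded, and we may assume that it converges to some $c\ge0$.

The normalised maps $J/\|J\|_j$ converge to a map $J_\infty$ associated with a totally null plane. No function in that plane has two strict local maxima on $F_\infty$, so the plane is convex and $\kappa_\infty>0$.

By scaling, the quantity of Proposition 7.2 for $(F_\infty,J_\infty)$ equals $c\lim_{t\to T}\beta(t)$ at every time. It is constant, so it is zero. Thus $E\ge0$ on $F_\infty$. Also $H\ne0$, since $\kappa_\infty>0$.

Near a zero of $E$, the normal vector $H$ is close to a nonzero null vector. This gives $|\nabla H|^2\le C(|\langle\nabla H,H\rangle|+E)$. By (2.1),
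$$(\partial_t-\Delta)E\ge-C(|E_s|+E).$$
By the strong maximum principle, either $E>0$ at some time or $E\equiv0$.

If $E\equiv0$, then $\nabla H$ is null or zero and is orthogonal to $H$, so it is parallel to $H$. Then $H$ has a fixed null direction $n$, and $\langle n,F_\infty\rangle$ is constant along the curve. This is impossible for a closed spacelike curve.

So $E>0$ on $F_\infty$ at some time. By smooth convergence, $F(\cdot,t)$ is spacelike-convex for some $t<T$. Its projection to $\Pi$ is embedded, by acausality, so its turning number is one. The theorem of Andrews and Zhou [2, Theorem 1.3] now shows that it shrinks to a round point. ∎
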